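# Mean-payoff poorman games with private budgets: exact guarantees and non-existence of the value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mean-payoff poorman bidding games on strongly connected graphs in which both budgets may be private. We determine the optimal guarantee of each player, for pure and mixed strategies under first-price bidding and for mixed strategies under all-pay bidding. This extends the main theorem of Avni, Jecker and Žikelić to two-sided information and answers two of their open questions. We also prove that, unless the payoff is constant or both budgets are public, the game never has a value, even in mixed strategies.

## 1. Previous results and what is new

In a bidding game, Max and Min bid in each round for the right to move a token on a graph. Under poorman bidding, payments go to the bank. With public budgets, strongly connected mean-payoff games were solved in [2] for first-price bidding and in [3] for all-pay bidding.

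Avni, Jecker and Žikelić [4] introduced private budgets. For mean-payoff poorman games they considered pure strategies, with only Min's budget private. They proved three things.

1. They gave a formula for Max's optimal guarantee on every strongly connected graph, under first-price and all-pay bidding.
2. On the two-vertex "bowtie" graph, under first-price bidding, Min can do no better than reveal her budget.
3. In one bowtie instance the two guarantees are 1/3 and 5/12, so a value in pure strategies need not exist.

They left open the informed player's guarantee on other strongly connected graphs, and optimal mixed strategies. I know of no later progress on these questions, and the recent paper [5] still describes the results on this model as limited. In the different model of repeated games with incomplete information and tail-measurable payoffs, [6] gives an example without a value.

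This paper proves the following.

- **Theorem 1** determines both players' guarantees on every strongly connected graph, with private budgets on both sides, including for mixed strategies.
- **Theorem 2** replaces the single example in item 3 by a complete classification, valid for mixed strategies.
- **Theorem 3** gives an explicit solution when the full-information value is concave in the budget. This covers the bowtie.
- **Theorem 4** identifies exactly the graphs to which item 2 extends. It also shows that randomization can strictly beat the formula in item 1.

Splitting a budget into wallets comes from [4]. Waiting until an opponent's strategy has almost stopped revealing information, and bounding the variation of a martingale, are ideas from [1]. The potentials in Lemma 5 follow [2, 7]. The concave majorant in Theorem 3 is analogous to Myerson's ironing [8].

## 2. Model and results

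### The game

Let $G$ be a finite strongly connected directed graph with at least one edge, rational vertex weights $w$, and an initial vertex. In each round both players simultaneously bid at most their remaining budgets. The higher bidder moves the token along an edge, and Min wins ties. Under *first-price* bidding only the winner pays his bid. Under *all-pay* bidding both pay. Bids and moves are public. The payoff to Max is
$$\liminf_{N\to\infty}\frac1N\sum_{t<N}w(v_t).$$

If all cycles have the same mean weight, the payoff is constant. **We exclude this case**, and normalize the least and greatest cycle means to be 0 and 1. All payoffs then lie in $[0,1]$.

Max's budget $B$ and Min's budget $C$ are independent, and each player sees only his or her own. Their laws $\beta,\gamma$ have finite supports
$$0<B_1<\dots<B_m,\qquad 0<C_1<\dots<C_n,$$
with probabilities $\beta_j,\gamma_i>0$.

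A pure strategy is a Borel function of the player's budget and the history. A mixed strategy may also use a private random seed. Let $\underline V_{\rm pure}$ and $\underline V_{\rm mix}$ be the suprema of the expected payoffs that Max can guarantee with strategies of the stated kind. Let $\overline V_{\rm pure}$ and $\overline V_{\rm mix}$ be the corresponding infima for Min. Then
$$\underline V_{\rm pure}\le \underline V_{\rm mix}\le \overline V_{\rm mix}\le \overline V_{\rm pure}.$$
The outer two quantities are $\mathsf{MP}^\downarrow$ and $\mathsf{MP}^\uparrow$ in [4].

### The full-information theorem

Let $F(p)$ be the mean-payoff value of the random-turn game on $G$, in which Max moves with probability $p$ in each round and Min moves otherwise. For $s\in[0,\infty]$ put $\phi(s)=F(\kappa(s))$, where
$$\kappa(s)=\frac{s}{1+s}\quad\text{(first-price)},\qquad
\kappa(s)=\begin{cases}s/2,&s\le1,\\ 1-1/(2s),&s\ge1\end{cases}\quad\text{(all-pay)}.$$
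By Lemma 5 below, $\phi$ is an increasing homeomorphism from $[0,\infty]$ onto $[0,1]$. Put
$$\psi=\phi^{-1},\qquad \phi^*(s)=1-\phi(1/s).$$

The only result on bidding games that we use is the following.

**Fact ([2] for first-price, [3] for all-pay).** *Let the budgets be public and equal to $x>0$ for Max and $y>0$ for Min, and let $\varepsilon>0$. From every vertex, Max has a strategy ensuring payoff at least $\phi(x/y)-\varepsilon$ almost surely against every strategy of Min. Likewise, Min can ensure at most $\phi(x/y)+\varepsilon$. Under first-price bidding these strategies are pure and the bounds hold on every play.*

The cited papers allow the player an arbitrarily small extra budget, which continuity of $\phi$ removes. Their strategies are explicit, and in particular Borel.

### Results

A **plan** for $(\phi,\beta,\gamma)$ consists of

- a finite probability space carrying a random variable $B$ with law $\beta$,
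- a right-continuous filtration $(\mathcal F_y)_{0\le y<C_n}$ on that space, and
- random variables $u_1,\dots,u_n$ with values in $[0,1]$,

such that, almost surely,
$$\int_0^{C_n}\psi\Big(\max_{i:\,C_i>y}\mathbb E[u_i\mid\mathcal F_y]\Big)\,dy\le B. \tag{1}$$

Informally, $y$ is the amount Min has paid and $\mathcal F_y$ is what Max has disclosed by then. The number $\mathbb E[u_i\mid\mathcal F_y]$ is his current target against budget $C_i$.

The *worth* of a plan is $\sum_i\gamma_i\mathbb E u_i$. A plan is *pure* if its probability space is $\{B_1,\dots,B_m\}$ itself. Let $\Lambda_{\rm mix}(\phi,\beta,\gamma)$ be the supremum of the worth over all plans, and $\Lambda_{\rm pure}(\phi,\beta,\gamma)$ the supremum over pure plans.

**Theorem 1 (exact guarantees).** *Under first-price or all-pay bidding,*
$$\underline V_{\rm mix}=\Lambda_{\rm mix}(\phi,\beta,\gamma),\qquad
\overline V_{\rm mix}=1-\Lambda_{\rm mix}(\phi^*,\gamma,\beta).$$
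*Under first-price bidding, the same identities hold with "pure" in place of "mix".*

The pure formula is finite-dimensional. A pure plan is a chain of partitions of an $m$-element set, together with at most $m-1$ switching times and $mn$ numbers. For $m=1$ the $u_i$ are constants and may be taken nonincreasing, so
$$\Lambda_{\rm pure}=\max\Big\{\sum_i\gamma_iu_i:\ u_1\ge\dots\ge u_n,\ \sum_i(C_i-C_{i-1})\psi(u_i)\le B\Big\}, \tag{2}$$
where $C_0=0$. This is the main first-price theorem of [4]. The proof of Theorem 1 also constructs $\varepsilon$-optimal strategies, and approximates $\Lambda_{\rm mix}$ by explicit finite matrix games.

**Theorem 2 (non-existence of the value).** *Under first-price or all-pay bidding, $\underline V_{\rm mix}=\overline V_{\rm mix}$ if and only if $m=n=1$.*

For the next result, let $\Gamma$ be the least concave majorant on $[0,C_n]$ of the distribution function of $C$. Let $0=c_0<\dots<c_h=C_n$ be the endpoints of its maximal linear pieces. Put $d_l=c_l-c_{l-1}$ and $q_l=\mathbb P(c_{l-1}<C\le c_l)$, and define
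$$W(b)=\max\Big\{\sum_lq_l\phi(r_l):\ r_l\ge0,\ \sum_ld_lr_l\le b\Big\}.$$

**Theorem 3 (concave case).** *If $\phi$ is concave on $[0,\infty)$, then*
$$\Lambda_{\rm pure}(\phi,\beta,\gamma)=\Lambda_{\rm mix}(\phi,\beta,\gamma)=\mathbb E\,W(B).$$

The bowtie has two vertices, of weights 0 and 1, and all four edges. Here $F(p)=p$, so $\phi=\phi^*=\kappa$ is concave and Theorem 3 applies to both players. Under first-price bidding the maximizer is $r_l=(\mu\sqrt{q_l/d_l}-1)_+$, with $\mu$ chosen to exhaust the budget. The following guarantees hold for pure and mixed strategies alike.

| First-price bowtie | $\underline V$ | $\overline V$ |
|---|---|---|
| $B=1$, $C$ uniform on $\{1,2\}$ | $1/3$ | $5/12$ |
| $B$ and $C$ uniform on $\{1,2\}$ | $5/12$ | $7/12$ |

**Theorem 4 (hiding and randomizing).** *Consider first-price bidding.*

*(a) The identity $\underline V_{\rm pure}=\mathbb E\,\phi(B/C)$ holds for every $\beta$ and every public $C$ if and only if $\phi$ is concave. Thus revealing is always optimal for an informed Max exactly when $\phi$ is concave. For an informed Min the criterion is concavity of $\phi^*$. Each criterion fails on some three-vertex graph.*

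*(b) There is an instance with $m=1$ and $n=2$ in which $\underline V_{\rm mix}>\underline V_{\rm pure}$.*

## 3. Preliminaries

**Lemma 5.** *The function $F$ is continuous, with $F(0)=0$ and $F(1)=1$. For every $p\in(0,1)$ there is $L>0$ such that*
$$L^{-1}\le\frac{F(q)-F(p)}{q-p}\le L\qquad\text{for all }q\in[0,1]\setminus\{p\}.$$

*Proof.* Maxima and minima over $u$ below range over the successors of $v$. For $\lambda\in(0,1)$, the contraction principle gives a solution of
$$h_\lambda(v)=w(v)+\lambda\big(p\max_uh_\lambda(u)+(1-p)\min_uh_\lambda(u)\big),$$
with $(1-\lambda)\|h_\lambda\|_\infty\le\|w\|_\infty$. The function $k_\lambda=h_\lambda-\min h_\lambda$ is nonnegative and has a zero. On each edge $(v,u)$ it satisfies
$$\lambda p\,k_\lambda(u)\le k_\lambda(v)+2\|w\|_\infty.$$
By strong connectivity it stays bounded as $\lambda\to1$. A subsequential limit gives a constant $g$ and a function $h$ with
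$$g+h(v)=w(v)+p\max_uh(u)+(1-p)\min_uh(u).$$

Let $d(v)=\max_uh(u)-\min_uh(u)$. In the random-turn game with bias $q$, if Max always moves to a maximizer of $h$, then
$$\mathbb E[w(v_t)+h(v_{t+1})-h(v_t)\mid\text{past}]\ge g+(q-p)d(v_t).$$
If Min always moves to a minimizer, the reverse inequality holds. The strong law for bounded martingale differences gives $F(p)=g$ and $|F(q)-F(p)|\le|q-p|\max d$.

The set $Z=\{v:d(v)>0\}$ is nonempty, since otherwise every cycle has mean $g$. Outside $Z$ every successor is a maximizer, so Max can follow a shortest path to $Z$. Let $\nu$ be the number of vertices and let $q>p$. In any $\nu$ consecutive rounds, $Z$ is then visited with conditional probability at least $p^\nu$. Hence
$$F(q)\ge F(p)+(q-p)\,\frac{p^\nu}{\nu}\min_Z d.$$
The case $q<p$ is symmetric.

Finally, Min can head for a cycle of mean 0 and follow it. Each stretch of consecutive moves by Min then has bounded total weight, so $F(q)=O(q)$. Similarly $1-F(q)=O(1-q)$. This gives the endpoint values and continuity there. ∎

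Both versions of $\kappa$ are concave and differentiable, with positive derivative. So for each $r\in(0,\infty)$ there is $L$ such that
$$\phi(t)-\phi(r)\le L(t-r)\quad(t\ge r),\qquad
r-t\le L\big(\phi(r)-\phi(t)\big)\quad(0\le t\le r). \tag{3}$$

**Blocks.** Fix $\varepsilon>0$. After any history, Max may start a *block with wallet $x$ against $y$*. He plays the strategy from the Fact for budgets $x,y$, from the current vertex and with a fresh seed. If $x=0$, he bids 0. He feeds this strategy Min's bids capped at what is left of $y$.

The block is *broken* once Min's payments since its start exceed $y$. Until then, capping changes neither winners nor payments. Since the payoff ignores finite prefixes, we have the following.

> Max pays at most $x$ in the block. Almost surely, if the block runs forever without being broken, the payoff is at least $\phi(x/y)-\varepsilon$.

Min's blocks, with wallet $y$ against $x>0$, are symmetric. If never broken, they give payoff at most $\phi(x/y)+\varepsilon$ almost surely.

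**Symmetry.** Exchange the players and replace the payoff by one minus itself. The block properties then hold with $\phi^*$ in place of $\phi$. Since $\kappa(1/s)=1-\kappa(s)$, we have $\phi^*(s)=1-F(1-\kappa(s))$, so (3) also holds for $\phi^*$. We make no further use of the tie rule or of the choice of $\liminf$. Statements proved for Max therefore transfer to Min.

## 4. Proof of Theorem 1

### 4.1 Schedules

A *grid* is a sequence $0=y_0<\dots<y_N=C_n$ containing every $C_i$. Write $\Delta_k=y_{k+1}-y_k$ and $C_i=y_{N_i}$.

A **schedule** is a grid together with a random vector $s=(s_0,\dots,s_{N-1})$ of nonnegative *rates*. The vector takes finitely many values, is jointly distributed with $B$, and satisfies
$$\sum_ks_k\Delta_k\le B.$$
The schedule is *pure* if $s$ is a function of $B$. We write $s(y)=s_k$ on the cell $[y_k,y_{k+1})$.

A *stopping rule* $\tau$ decides whether to stop at index $k$ from $s_0,\dots,s_k$ alone. Put
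$$R_i(s)=\min_{\tau<N_i}\mathbb E\,\phi(s_\tau),\qquad J(s)=\sum_i\gamma_iR_i(s).$$
Clearly $R_1(s)\ge\dots\ge R_n(s)$.

**Lemma 6.** *The supremum of $J$ over schedules is $\Lambda_{\rm mix}$. Over pure schedules it is $\Lambda_{\rm pure}$.*

*Proof.* Given a plan, let $s(y)$ be the integrand in (1). This is a schedule adapted to $(\mathcal F_y)$. For $y<C_i$ it satisfies $\phi(s(y))\ge\mathbb E[u_i\mid\mathcal F_y]$. Optional stopping gives $R_i(s)\ge\mathbb E u_i$.

Conversely, take a schedule, and work on the finite set of values of $(B,s)$. Let $\mathcal H_k=\sigma(s_0,\dots,s_k)$. For fixed $i$, define the Snell envelope
$$U_{N_i-1}=\phi(s_{N_i-1}),\qquad U_k=\min\{\phi(s_k),\,\mathbb E[U_{k+1}\mid\mathcal H_k]\}.$$
By backward induction, $\mathbb E U_0=R_i(s)$. Put
$$M_0=U_0,\qquad M_{k+1}=\frac{M_kU_{k+1}}{\mathbb E[U_{k+1}\mid\mathcal H_k]},$$
with $0/0=0$. Since $U_k\le\mathbb E[U_{k+1}\mid\mathcal H_k]$, induction shows that $M$ is a martingale with $0\le M_k\le U_k\le\phi(s_k)$.

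Set $u_i=M_{N_i-1}$, and let $\mathcal F_y=\mathcal H_k$ on cell $k$. The integrand in (1) is then at most $s(y)$, and the worth is $J(s)$. Both constructions preserve purity. ∎

### 4.2 From a schedule to a strategy

**Lemma 7.** *For every schedule $s$ and every $\varepsilon>0$, Max can guarantee $J(s)-\varepsilon$. If $s$ is pure and bidding is first-price, he can do so with a pure strategy.*

*Proof.* Max samples $s$ conditionally on his budget. For $k=0,1,\dots$, he runs a block with wallet $s_k\Delta_k$ against $\Delta_k$ until it is broken. The wallets sum to at most $B$.

With budget $C_i$, Min cannot break all of the blocks $0,\dots,N_i-1$. So some block $\tau<N_i$ lasts forever, and the payoff is almost surely at least $\phi(s_\tau)-\varepsilon$.

Condition on Min's budget, her seed, and the seeds of Max's blocks. These are independent of $s$. The play through block $k$ is then determined by $s_0,\dots,s_k$, so $\tau$ is a stopping rule. The expected payoff against budget $C_i$ is therefore at least $R_i(s)-\varepsilon$. ∎

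### 4.3 From a strategy to a schedule

This is the main step. Min repeatedly tests Max using very small wallets. Each test either makes Max pay, or lowers by a fixed amount the payoff that Min can secure. The second outcome occurs a bounded number of times in expectation, however small the wallets are.

**Lemma 8.** *Fix a strategy of Max. Let $g_i$ be the infimum of the expected payoff over Min's strategies with budget $C_i$. For every $\varepsilon=1/M$ with $M\ge4$ an integer, there is a schedule $s'$ with $R_i(s')\ge g_i-6\varepsilon$ for all $i$. If Max's strategy is pure and bidding is first-price, then $s'$ is pure.*

*Proof.* Put $t_j=\psi(j\varepsilon)$ for $0\le j\le M-3$, and $T=t_{M-3}$. Choose $\theta\in(0,1)$ with $\phi(\theta t_j)\ge\phi(t_j)-\varepsilon$ for all $j$. Take a grid of mesh at most
$$\eta=\frac{\varepsilon^3(1-\theta)B_1}{nT}.$$

**Step 1: a finite tree of probes.** Min performs successive probes, numbered from 0. Each has a level $j\in\{0,\dots,M-3\}$, which she chooses, and an outcome, *broken* or *timeout*. A node $a$ of depth $k$ records the levels and outcomes of the first $k$ probes. We keep only outcomes of positive probability against Max's fixed strategy. After any other outcome, Min bids 0 forever.

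The probes at a node $a$ of depth $k<N$ are defined inductively. A probe of level 0 takes no rounds and counts as broken. For $j\ge1$, Min starts a block with wallet $\Delta_k$ against $t_j\Delta_k$. Let $\Theta\le\infty$ be the number of rounds until this block would be broken if she kept running it.

- If $\mathbb P(\Theta=\infty\mid a)=0$, she runs the block until it is broken.
- Otherwise she fixes a finite deadline $H$ with $\mathbb P(\Theta<\infty\mid a,\ \Theta>H)\le\varepsilon$. The outcome is *broken* if $\Theta\le H$. If not, it is *timeout*, after $H$ rounds.

The deadline exists because $\mathbb P(H<\Theta<\infty\mid a)\to0$, while $\mathbb P(\Theta>H\mid a)\ge\mathbb P(\Theta=\infty\mid a)>0$.

At any node Min may instead *settle*. After a timeout at level $j$, this means continuing the same block, and bidding 0 forever if it is later broken. Settling needs no new wallet. It gives conditional expected payoff at most $(j+1)\varepsilon+\varepsilon$. At all other nodes, settling means bidding 0 forever.

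Accordingly, let $S(a)=(j+2)\varepsilon$ if $a$ ends in a timeout at level $j$, and let $S(a)=1$ otherwise.

**Step 2: backward induction.** At depth $N_i$ put $U_i(a)=S(a)$. At smaller depths put
$$U_i(a)=\min\Big\{S(a),\ \min_j\mathbb E\big[U_i(\text{next node})\mid a,\text{ level }j\big]\Big\}. \tag{4}$$
Following the minimizing choices costs Min at most $\sum_{k<N_i}\Delta_k=C_i$. Hence $g_i\le U_i(\text{root})$. By backward induction, $0\le U_{i'}\le U_i\le1$ for $i'\ge i$, wherever both functions are defined.

**Step 3: one particular run.** For $k<N$, let $i(k)$ be the least $i$ with $k<N_i$. Consider the run in which Min performs all $N$ probes, and at the node $a_k$ of depth $k$ chooses the level
$$j_k=\max\{0,\ \lfloor U_{i(k)}(a_k)/\varepsilon\rfloor-3\}.$$
By (4), each process $(U_i(a_k))_{k\le N_i}$ is a submartingale.

Put $s_k=t_{j_k}$. For $k<N_i$ we have $i(k)\le i$, and so
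$$\phi(s_k)=j_k\varepsilon\ge U_{i(k)}(a_k)-4\varepsilon\ge U_i(a_k)-4\varepsilon.$$
The node $a_k$ determines $s_0,\dots,s_k$. Optional stopping therefore gives
$$\mathbb E\,\phi(s_\tau)\ge g_i-4\varepsilon\qquad\text{for every stopping rule }\tau<N_i. \tag{5}$$

**Step 4: there are few timeouts.** If probe $k$ times out, then $j_k\ge1$ and
$$U_{i(k)}(a_{k+1})\le(j_k+2)\varepsilon\le U_{i(k)}(a_k)-\varepsilon.$$
Every $[0,1]$-valued submartingale $X$ satisfies $\mathbb E[X_k(X_{k+1}-X_k)]\ge0$. Consequently
$$\sum_k\mathbb E(X_{k+1}-X_k)^2\le\sum_k\mathbb E(X_{k+1}^2-X_k^2)\le1.$$
Apply this to the $n$ submartingales above. The number $K$ of timeouts then satisfies $\mathbb E K\le n/\varepsilon^2$.

**Step 5: meeting the budget.** If probe $k$ is broken, Max pays at least $s_k\Delta_k$ during it. He pays at most $B$ in total, so
$$\sum_ks_k\Delta_k\le B+\eta TK.$$
Let $s'=\theta s$ if $\theta\sum_ks_k\Delta_k\le B$, and let $s'=0$ otherwise. This is a schedule. The second case implies $\eta TK>(1-\theta)B_1$, which has probability at most $\varepsilon$ by Markov's inequality.

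In (5), scaling by $\theta$ loses at most $\varepsilon$. A stopping rule gives the same result on $s'$ and on $\theta s$ whenever these vectors agree, so the truncation loses at most another $\varepsilon$. Thus $R_i(s')\ge g_i-6\varepsilon$.

If Max's strategy is pure and bidding is first-price, the whole run is a function of $B$. So is $s'$. ∎

The fixed strategy guarantees exactly $\sum_i\gamma_ig_i$. Lemmas 6–8 therefore prove the formulas for $\underline V$, and symmetry gives those for $\overline V$. This proves Theorem 1. ∎

**Remark.** The grid and the rates $\theta t_j$ do not depend on Max's strategy. So $\Lambda_{\rm mix}$ is within $6\varepsilon$ of the value of a finite matrix game. In that game Max chooses an affordable sequence of these rates for each $B_j$, and Min chooses a stopping rule for each $C_i$.

## 5. Proof of Theorem 2

We first show that a player who may be poor cannot do as well as his richest type. Write $\delta_c$ for the point mass at $c$.

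**Lemma 9.** *For every $c>0$ we have $\Lambda_{\rm mix}(\phi,\beta,\delta_c)\le\phi(B_m/c)$. The inequality is strict if $m>1$.*

*Proof.* Take any plan, and put $M_y=\mathbb E[u_1\mid\mathcal F_y]$ and $s(y)=\psi(M_y)$. Define
$$r=\frac{B_m}{c},\qquad v=\phi(r),\qquad \xi=v-\mathbb E u_1,\qquad r_y=\frac{B_m-\int_0^ys}{c-y}.$$
By (1), the average of $s$ on $[y,c)$ is at most $r_y$. Stop the martingale $M$ at the first time in $[y,c)$ at which $s\le r_y$. This gives $M_y\le\phi(r_y)$. Taking $y=0$ shows that $\xi\ge0$.

Now let $m>1$. We have $r_y-r=(c-y)^{-1}\int_0^y(r-s)$. The two inequalities in (3) give
$$(M_y-v)_+\le L(r_y-r)_+\le\frac{L^2}{c-y}\int_0^y(v-M_z)_+\,dz.$$
Put $e(y)=\mathbb E(v-M_y)_+$. Since $\mathbb E M_y=v-\xi$,
$$e(y)=\xi+\mathbb E(M_y-v)_+\le\xi+\frac{L^2}{c-y}\int_0^ye(z)\,dz.$$

As $\mathbb E B<B_m=rc$, we can fix $y^*<c$ with $ry^*>\mathbb E B$. Grönwall's inequality gives $e\le Q\xi$ on $[0,y^*]$, where $Q=\exp(L^2y^*/(c-y^*))$. Therefore
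$$0<ry^*-\mathbb E B\le\mathbb E\int_0^{y^*}(r-s)\le L\int_0^{y^*}e\le Ly^*Q\,\xi.$$
This is a positive lower bound on $\xi$ that does not depend on the plan. ∎

*Proof of Theorem 2.* If $m=n=1$, the Fact applies. Conversely, suppose that $\underline V_{\rm mix}=\overline V_{\rm mix}=V$, and let $\varepsilon>0$.

Choose near-optimal schedules $s$ for $(\phi,\beta,\gamma)$ and $t$ for $(\phi^*,\gamma,\beta)$. Write $a_i=R_i(s)$ and $b_j=1-R_j^*(t)$, where $R^*$ refers to the second problem. By Theorem 1 and Lemma 6 we can arrange that
$$\sum_i\gamma_ia_i\ge V-\varepsilon,\qquad\sum_j\beta_jb_j\le V+\varepsilon. \tag{6}$$
By scaling the rates down slightly, we can also arrange that $\int s<B$ and $\int t<C$. The $a_i$ are nonincreasing and the $b_j$ are nondecreasing. Take $(B,s)$ and $(C,t)$ independent.

**Step 1: two curves.** The schedules define plane curves
$$y\mapsto\Big(\int_0^ys,\ y\Big)\quad(0\le y\le C_n),\qquad
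x\mapsto\Big(x,\ \int_0^xt\Big)\quad(0\le x\le B_m).$$
Parametrize each by the sum $z$ of its coordinates, and call them $(X(z),Y(z))$ and $(X^*(z),Y^*(z))$. Both end by time $Z=B_m+C_n$.

Let $p(z)$ and $q(z)$ be the right derivatives of $X$ and $X^*$. They are step functions, equal to $s/(1+s)$ and $1/(1+t)$ at the current rates. Let $f(p)=\phi(p/(1-p))$, an increasing homeomorphism of $[0,1]$. At the current rates, $f(p)=\phi(s)$ and $f(q)=1-\phi^*(t)$.

Let $\zeta$ be a stopping time for $(p,q)$ that occurs before either curve ends. Condition on $(C,t)$. Whether $\zeta$ falls in one of the cells $0,\dots,k$ of $s$ then depends only on $s_0,\dots,s_k$. So the index of that cell is a stopping rule for $s$. The same holds with the players exchanged. By the definitions of $a_i,b_j$ and by (6),
$$Y(\zeta)<C_1,\ X^*(\zeta)<B_1\ \text{a.s.}\quad\Longrightarrow\quad\mathbb E[f(p(\zeta))-f(q(\zeta))]\ge a_1-b_1, \tag{7}$$
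$$Y(\zeta)<C,\ X^*(\zeta)<B\ \text{a.s.}\quad\Longrightarrow\quad\mathbb E[f(q(\zeta))-f(p(\zeta))]\le2\varepsilon. \tag{8}$$

**Step 2: for each $\delta>0$, if $\varepsilon$ is small enough then $a_1-b_1<\delta$.** Suppose that $a_1-b_1\ge\delta$. Choose $\alpha\in(0,1)$, depending only on $\delta$ and $f$, such that $p-q<\alpha$ implies $f(p)-f(q)\le\delta/2$. Put
$$z_0=\tfrac12\min(B_1,C_1),\qquad A=\{p-q\ge\alpha\text{ throughout }[0,z_0)\}.$$
Apply (7) to the first time at which $p-q<\alpha$, capped at $z_0$. This gives $\delta\le\mathbb P(A)+\delta/2$, so $\mathbb P(A)\ge\delta/2$.

Put $\rho=\alpha z_0/Z$. Let $\zeta$ be the first $z$ at which
$$q(z)\ge p(z)+\rho\,\mathbf 1[z\ge z_0\text{ and }A\text{ holds}].$$
This is a stopping time, because $A$ is known at time $z_0$. Consider
$$D(z)=X(z)-X^*(z)=Y^*(z)-Y(z)=\int_0^z(p-q).$$
Up to and including time $\zeta$, while both curves are defined, we have $D\ge0$. Indeed, off $A$ the function $D$ is increasing before $\zeta$. On $A$ it gains at least $\alpha z_0$ by time $z_0$, and afterwards loses at most $\rho Z=\alpha z_0$.

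Whenever $D(z)\ge0$, we have
$$X^*(z)\le X(z)<B,\qquad Y(z)\le Y^*(z)<C.$$
In particular, neither curve ends at such a time. So $\zeta$ occurs before either curve ends, and (8) applies.

At time $\zeta$ we always have $q\ge p$, and on $A$ we have $q\ge p+\rho$. Hence
$$2\varepsilon\ge\frac\delta2\min_{0\le x\le1-\rho}\big(f(x+\rho)-f(x)\big).$$
The right side is positive and independent of $\varepsilon$. This proves Step 2.

**Step 3: conclusion.** For small $\varepsilon$, Step 2 and (6) give, for all $i$ and $j$,
$$a_i\le a_1\le V+\varepsilon+\delta,\qquad b_j\ge b_1\ge V-\varepsilon-\delta.$$
Substituting these bounds into (6) yields
$$a_n\ge V-\frac{2\varepsilon+\delta}{\gamma_n},\qquad b_m\le V+\frac{2\varepsilon+\delta}{\beta_m}.$$

Now $s$ is also a schedule for $(\phi,\beta,\delta_{C_n})$, and in that problem $J(s)=a_n$. The analogous statement holds for $t$. Let $\varepsilon\to0$ and then $\delta\to0$. Lemmas 6 and 9 give
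$$V\le\Lambda_{\rm mix}(\phi,\beta,\delta_{C_n})\le\phi(B_m/C_n)\le1-\Lambda_{\rm mix}(\phi^*,\gamma,\delta_{B_m})\le V.$$
The second inequality is strict if $m>1$, and the third is strict if $n>1$. Hence $m=n=1$. ∎

## 6. Proof of Theorem 3

**Upper bound.** Let $s$ be any schedule. Let $Y$ have distribution function $\Gamma$, so that its density on $(c_{l-1},c_l)$ is $q_l/d_l$.

Since $\Gamma$ majorizes the distribution function of $C$, the quantile coupling gives $Y\le C$. Since $Y$ has no atoms and $C$ has finite support, $Y<C$ almost surely. Take $(Y,C)$ independent of $(B,s)$.

Stopping at a deterministic time shows that $R_i(s)\le\mathbb E\,\phi(s(y))$ for every $y<C_i$. Hence, by Jensen's inequality,
$$J(s)\le\mathbb E\,\phi(s(Y))
=\mathbb E\sum_l\frac{q_l}{d_l}\int_{c_{l-1}}^{c_l}\phi(s(y))\,dy
\le\mathbb E\sum_lq_l\,\phi\Big(\frac1{d_l}\int_{c_{l-1}}^{c_l}s\Big)
\le\mathbb E\,W(B).$$

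**Lower bound.** Let $(r_l)$ attain $W(b)$. We claim that $r_1\ge\dots\ge r_h$.

The slopes $q_l/d_l$ are strictly decreasing. If $r_l<r_{l+1}$, concavity and strict monotonicity give $\phi'_+(r_l)\ge\phi'_-(r_{l+1})>0$. Moving a little money from interval $l+1$ to interval $l$ then changes the objective at rate
$$\frac{q_l}{d_l}\phi'_+(r_l)-\frac{q_{l+1}}{d_{l+1}}\phi'_-(r_{l+1})>0,$$
which contradicts optimality.

Let each budget $b$ use its own maximizer, with rate $r_l$ on $[c_{l-1},c_l)$. This is a pure schedule with nonincreasing paths. If $C\in(c_{l-1},c_l]$, every stop before $C$ yields at least $\phi(r_l)$. So $J(s)\ge\mathbb E\,W(B)$. Lemma 6 completes the proof. ∎

## 7. Proof of Theorem 4

### Part (a)

If $\phi$ is concave and $C$ is public, then $W(b)=\phi(b/C)$. Theorems 1 and 3 give the identity.

Conversely, suppose that the identity always holds. Fix $0<a<b$. Let $t\in(a,b)$ be a point at which $\phi$ is differentiable. Such points are dense because $\phi$ is monotone, and $\phi'(t)>0$ by (3). Define $\lambda\in(0,1)$ by
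$$\phi(t)=\lambda\phi(a)+(1-\lambda)\phi(b).$$

For $\theta\in(0,1)$, take $C=1$. Let $B$ equal $(1-\theta)t+\theta a$ with probability $\lambda$, and $(1-\theta)t+\theta b$ otherwise. Let $u_1$ equal $\phi(a)$ and $\phi(b)$ in these two cases. Let $\mathcal F_y$ be trivial for $y<1-\theta$, and equal to $\sigma(B)$ afterwards.

This is a pure plan of worth $\phi(t)$. The assumed identity therefore gives
$$\phi(t)\le\lambda\phi\big(t+\theta(a-t)\big)+(1-\lambda)\phi\big(t+\theta(b-t)\big).$$
Differentiating at $\theta=0$ gives $t\le\lambda a+(1-\lambda)b$. Thus
$$\lambda\phi(a)+(1-\lambda)\phi(b)\le\phi\big(\lambda a+(1-\lambda)b\big).$$
This holds for a dense set of $\lambda$, so continuity shows that $\phi$ is concave. The statement for Min follows by symmetry.

For an explicit example, take vertices $0,1,2$ with weights $0,0,1$, and edges $i\to0$ and $i\to\min(i+1,2)$. When Max advances and Min resets, the token is at vertex 2 exactly when Max made the last two moves. Each of these strategies secures its side of this equivalence against any opponent. So $F(p)=p^2$ and $\phi(s)=(s/(1+s))^2$.

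Let $C=1$, and let $B$ be uniform on $\{2/7,\,11/16\}$. Revealing gives
$$\tfrac12\big((2/9)^2+(11/27)^2\big)=\frac{157}{1458}.$$
The plan above, with $a=1/14$, $b=7/8$ and $t=\lambda=\theta=1/2$, gives the larger value $1/9=162/1458$. Replacing $w$ by $1-w$ and exchanging the budgets gives the example for Min.

### Part (b)

Let $\phi_0$ equal $k/3$ on $[k,k+0.9]$ for $k=0,1,2$, equal 1 on $[3,\infty]$, and interpolate linearly in between. Put $F_0(p)=\phi_0(p/(1-p))$.

Consider the graph with vertices $(l,k)$ for $0\le k\le l\le N$. For $l<N$ there are edges from $(l,k)$ to $(l+1,k)$ and $(l+1,k+1)$. Each vertex $(N,k)$ has a single edge, to $(0,0)$, and has weight $(N+1)F_0(k/N)$. All other weights are 0.

Since $F_0$ is nondecreasing, it is optimal in the random-turn game for Max to increase $k$ and for Min not to. So $F$ is the $N$-th Bernstein polynomial of $F_0$. For large $N$ we therefore have $\|\phi-\phi_0\|_\infty\le1/100$.

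Let $B=5$, and let $C$ be uniform on $\{2,4\}$. In (2), the rates $r_i=\psi(u_i)$ satisfy $r_1+r_2\le5/2$. Since $\phi_0(r)\le\lfloor r+0.1\rfloor/3$, we get $\phi_0(r_1)+\phi_0(r_2)\le2/3$. Hence
$$\underline V_{\rm pure}\le\tfrac13+\tfrac1{100}.$$

Now use the following schedule. Start with rate 2 on $[0,1)$, and then toss a fair coin.

- On heads, use rate 3 on $[1,2)$ and rate 0 on $[2,4)$.
- On tails, use rate 1 on $[1,4)$.

Both paths cost 5. Evaluated with $\phi_0$, this schedule has $R_1=2/3$ and $R_2=1/6$. Lemma 7 gives
$$\underline V_{\rm mix}\ge\tfrac5{12}-\tfrac1{100}>\underline V_{\rm pure}.\qquad∎$$

## 8. What remains open

This paper does not treat correlated budgets or graphs that are not strongly connected. For pure strategies under all-pay bidding, Theorem 2 shows that there is no value when a budget is private, but we do not determine the pure guarantees beyond [4].

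## References

1. R. J. Aumann and M. Maschler, with R. E. Stearns. *Repeated Games with Incomplete Information.* MIT Press, 1995.
2. G. Avni, T. A. Henzinger and R. Ibsen-Jensen. Infinite-duration poorman-bidding games. *WINE 2018*, 21–36. arXiv:1804.04372.
3. G. Avni, I. Jecker and Đ. Žikelić. Infinite-duration all-pay bidding games. *SODA 2021*, 617–636. arXiv:2005.06636.
4. G. Avni, I. Jecker and Đ. Žikelić. Bidding graph games with partially-observable budgets. *AAAI 2023*, 5464–5471. arXiv:2211.13626.
5. G. Avni and S. Sadhukhan. Mean-payoff and energy discrete-bidding games. *CSL 2026*. arXiv:2509.00506.
6. G. Bar Castellon Koltun, E. Lehrer and E. Solan. The maxmin value of repeated games with incomplete information on one side and tail-measurable payoffs. arXiv:2512.01581, 2025.
7. G. Avni, T. A. Henzinger and V. Chonev. Infinite-duration bidding games. *J. ACM* 66(4), 31:1–31:29, 2019.
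8. R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6(1), 58–73, 1981.
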